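# Optimal Monotonicity Testing of High-Dimensional Distributions with Subcube Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\Theta(n/\varepsilon^2)$ subcube conditioning queries are necessary and sufficient to test whether a distribution on $\{-1,1\}^n$ is monotone. This removes the polylogarithmic factors from both the upper and the lower bound of Chakrabarty, Chen, Ristic, Seshadhri, and Waingarten [CCRSW25]. We also answer their open question on directed isoperimetry: the real-valued directed Talagrand inequality holds with the constant $1/12$ in place of $\Omega(1/\sqrt{\log n})$. The proof is short and does not use the Boolean inequality of Khot, Minzer, and Safra [KMS18], which it implies.

The lower bound applies to testing unateness as well. For that problem the previous bound was $\tilde\Omega(n^{2/3})$, and it held only for testers that use samples and constant-dimensional subcubes [LNQR26].

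## 1 Introduction

A distribution tester must decide whether an unknown distribution $p$ has a given property or is *$\varepsilon$-far* from it, meaning at total variation distance at least $\varepsilon$ from every distribution with the property. It must be correct with probability at least $2/3$. Over $\{-1,1\}^n$, most properties require exponentially many independent samples.

The *subcube conditional model* [CRS15, BC18] gives the tester more power. A query fixes the values of some coordinates, and the answer is a fresh sample from $p$ conditioned on those values.

A distribution is *monotone* if $p(x)\le p(y)$ whenever $x\preceq y$ coordinatewise. Chakrabarty, Chen, Ristic, Seshadhri, and Waingarten [CCRSW25] showed that testing monotonicity takes $\tilde\Theta(n/\varepsilon^2)$ subcube queries. They lose logarithmic factors in an isoperimetric inequality, in a search over the possible sizes of a violation, and in a moment-matching lower bound. This paper determines the query complexity up to a constant factor.

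### 1.1 Our Contributions

**Testing Monotonicity.**

**Theorem 1 (Upper Bound).** *For all $n\ge1$ and $\varepsilon\in(0,1)$, monotonicity of distributions on $\{-1,1\}^n$ can be tested with $O(n/\varepsilon^2)$ subcube conditioning queries.*

A distribution is *unate* if it becomes monotone after some coordinates are negated.

**Theorem 2 (Lower Bound).** *Let $n\ge3$ and $\varepsilon\le 1/160$. Distinguishing monotone distributions from distributions that are $\varepsilon$-far from unate requires $\Omega(n/\varepsilon^2)$ subcube conditioning queries. In particular, this many queries are needed to test either property.*

**Directed Isoperimetry.** Let $x^{(i)}$ be $x$ with coordinate $i$ flipped. An *edge* is a pair $e=(x,x^{(i)})$ with $x_i=-1$, and $x$ is its *tail*. Write $d_ef=f(x)-f(x^{(i)})$ and $t^+=\max(t,0)$. Let $\mathrm{dist}_1(f)$ be the minimum of $\mathbf E_x|f(x)-q(x)|$ over monotone functions $q$, where $x$ is uniform.

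**Theorem 3.** *For every $f:\{-1,1\}^n\to\mathbb R$ and every assignment of each edge to one of its endpoints,*
$$\mathbf E_x\Big[\Big(\sum_{e\text{ assigned to }x}\big((d_ef)^+\big)^2\Big)^{1/2}\Big]\ \ge\ \frac1{12}\,\mathrm{dist}_1(f).$$

For the assignment of each edge to its tail, [CCRSW25] proved this with $\Omega(1/\sqrt{\log n})$ in place of $1/12$, and asked whether the dependence on $n$ is needed.

### 1.2 Main Ideas

**Directed Isoperimetry.** By duality, the distance to monotonicity is witnessed by a demand that can be routed upward through the cube. We route it by the flow of least energy. An identity over the two-dimensional faces bounds both the energy of this flow and its variation between parallel edges. The second bound lets us normalize the flow to have bounded $\ell_2$ norm at every vertex without losing much of its value.

**Monotonicity Testing Upper Bound.** An edge tester must try about $\log n$ sizes of violation, at a cost of $n/\varepsilon^2$ each. For all but the extreme sizes, we instead examine many coordinates in one query, which makes the costs summable.

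Freeing many coordinates averages $p$, and averaging can hide violations. We therefore free only coordinates along which $p$ is nearly flat, chosen by a nested soft-minimum rule. This rule exposes the violations of a single function $\Gamma$ that is uniformly close to $\ln p$. A stable form of the isoperimetric inequality, which allows a different $\Gamma$ at each scale, then shows that enough violations survive.

**Monotonicity Testing Lower Bound.** We multiply a slightly biased product distribution by two parity perturbations, one held by Alice and one by Bob. The result is monotone exactly when their sets are disjoint. They can simulate a query while revealing $O(\varepsilon^2)$ bits of information, whereas set disjointness requires $\Omega(n)$ bits.

### 1.3 Related Work

The Boolean case of Theorem 3, with an unspecified constant, is due to Khot, Minzer, and Safra [KMS18], with a logarithmic factor removed in [PRW22]. The inequality of [CCRSW25] is derived from it by thresholding. Ferreira Pinto Jr. [F23] raised the question of a real-valued $(L^1,\ell^2)$ inequality. Black, Kalemaj, and Raskhodnikova [BKR23] treat real-valued functions under Hamming distance.

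Fei and Ferreira Pinto Jr. [FF25] proved the dimension-free $(L^2,\ell^2)$ inequality through energy decay for a directed heat flow. Part (a) of Lemma 10 below is a dual form of their inequality, and the identity behind it is a discrete analogue of Bochner's formula. Our new step is to keep and use its second-order term. The approach to directed isoperimetry through flows follows Lehman and Ron [LR01] and Chakrabarty and Seshadhri [CS24]. We do not address the routing conjectures of [CS24].

**Distribution Testing with Subcube Conditioning.** Our tester builds on the multiscale edge tester of [CCRSW25], an instance of Levin's work-investment strategy. It also uses Wald's sequential test.

Lee, Nadimpalli, Qiao, and Rubinfeld [LNQR26] test unateness with $\tilde O(n^{3/2}/\varepsilon^2)$ queries and prove the restricted $\tilde\Omega(n^{2/3})$ lower bound mentioned above. They observe that the product distributions used in earlier subcube lower bounds cannot improve on it.

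**Lower Bounds from Communication.** Our hard distributions are a multiplicative version of the two-parity construction of Blais, Brody, and Matulef [BBM12] for functions. Communication arguments were used for conditional sampling in [CJLW21, CKM22]. The principle that an $\varepsilon$-biased bit costs $O(\varepsilon^2)$ in interactive communication appears in [BM15].

## 2 Testing Monotonicity

This section proves Theorem 1, with success probability $0.9$, and Theorem 3. We first state three lemmas and use them to analyze the algorithm. Their proofs follow.

Every query will be either the whole cube or a subcube containing an earlier sample, so it has positive mass. Hence the acceptance probability on $p$ is the limit of that on $(1-t)p+t\cdot\mathrm{Unif}$ as $t\to0$. After decreasing $\varepsilon$ by a factor of at most $4$, we may assume that $p$ has full support and that $\varepsilon$ is a power of two.

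Put $\ell=\ln p$ and $\mathrm{cl}(t)=\min(t^+,1)$. For an edge $e$, let $p(e)$ be the probability of its tail, and let $p(E')=\sum_{e\in E'}p(e)$. The *out-degree* of an edge set is the largest number of its edges that share a tail. Define
$$B(\tau)=\sum_{e:\ d_e\ell\ge\tau}p(e)\,\mathrm{cl}(d_e\ell).$$

A *trial* is a randomized procedure that makes queries. It *stalls* if it makes infinitely many. A *plan* is a finite list of trials, each with a nonnegative *rate*.

- The *cost* of a plan is the rate-weighted sum of the expected numbers of queries of its trials, maximized over monotone inputs.
- The *yield* of a plan on $p$ is the rate-weighted sum of the stalling probabilities of its trials.

Plans are added by concatenation and scaled by scaling their rates.

**Lemma 4 (Edge Plan).** *For $\tau\in(0,1]$ there is a plan $\mathrm{Edge}(\tau)$ with cost $O(n/\tau)$ and yield at least $B(\tau)$.*

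**Lemma 5 (Group Plan).** *There is an absolute constant $C_1\ge1$ for which the following holds. Let $2\le a\le\sqrt n$ be an integer and $K=(2a^2)^{a+1}$. Let $0<\tau\le\sigma$ satisfy $K\sigma\le\min(1,n\tau/a^2)$. There is a plan $\mathrm{Group}(a,\tau,\sigma)$ of cost*
$$O\Big(\frac n\tau\Big(\frac{\log a}{a^2}+K^2\sqrt{\tau/\sigma}\Big)\Big)$$
*with this property. For every $p$ and every edge set $E'$ of out-degree at most $n/a^2$, some function $\Gamma$ with $\ell-K\sigma\le\Gamma\le\ell$ satisfies*
$$\sum_{e\in E'}p(e)\,\mathrm{cl}(d_e\Gamma)\ \le\ C_1\tau\,p(E')+\text{yield}.\tag{1}$$

The plan $\mathrm{Edge}(\tau)$ also satisfies (1), with $\Gamma=\ell$ and any $E'$. The advantage of the group plan is its lower cost.

For an integer $k\ge0$, set
$$\delta=\varepsilon2^{k-2},\qquad \mu=2^{-3k/2}/8,\qquad R=\lceil\log_4(n/\mu)\rceil .$$
Call $k$ *admissible* if $\delta\le1/4$.

**Lemma 6 (Stable Isoperimetry).** *If $p$ is $\varepsilon$-far from monotone, there are an admissible $k$ and edge sets $E_0,\dots,E_R$ with the following properties.*

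1. *$E_r$ has out-degree at most $12\cdot4^r$.*
2. *$\sum_r4^{-r}p(E_r)\le2\mu$.*
3. *Whenever $\ell-\Delta_r\le\Gamma_r\le\ell$ for all $r$, and $\sum_r\Delta_r\le\delta\sqrt\mu/12$,*
$$4B(\delta)+\sum_{r=0}^R2^{-r}\sum_{e\in E_r}p(e)\,\mathrm{cl}(d_e\Gamma_r)\ \ge\ \frac{\delta\mu}{256}.$$

The algorithm is shown in Figure 1. It uses $c_0=1/(1024C_1)$ and sufficiently large constants $C_2$ and $C_3$, chosen in that order.

> **Figure 1: The monotonicity tester.**
>
> 1. For each admissible $k$ and each $0\le r\le R$, put $\tau_r=c_0\delta2^{-r}$ and $\kappa=\min(r,R-r)$.
>    - If $\kappa<C_2(k+1)$, let $P_{k,r}=\mathrm{Edge}(\tau_r)$.
>    - Otherwise call $r$ *inner*, and let $P_{k,r}=\mathrm{Group}(\lceil\kappa^{2/3}\rceil,\ \tau_r,\ \delta2^{-r/2})$.
> 2. Form the plan
> $$P=\sum_k\frac{2048}{\delta\mu}\Big(4\,\mathrm{Edge}(\delta)+\sum_r2^{-r}P_{k,r}\Big).$$
> 3. Run $\mathrm{Poisson}(\lambda)$ independent copies of each trial of $P$, where $\lambda$ is its rate. Reject as soon as the total number of queries exceeds $10C_3n/\varepsilon^2$. Accept if all copies halt before then.

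We first check the parameters for an inner $r$. Here $\log K=O(\kappa^{2/3}\log\kappa)$, and $r\ge\kappa\ge C_2(k+1)$, and $4^r\le4^{1-\kappa}n/\mu$. For large $C_2$ this gives
$$K\le2^{r/16},\qquad 12\cdot4^r\le n/a^2,\qquad \sum_{r\text{ inner}}K\sigma\le\sum_{r\text{ inner}}\delta2^{-r/4}\le\frac{\delta\sqrt\mu}{12}.\tag{2}$$
Also $n\tau_r/a^2\ge12c_02^r\delta\ge\delta\ge K\sigma$. So Lemma 5 applies.

**Claim 7.** *The cost of $P$ is at most $C_3n/\varepsilon^2$.*

**Proof:** Fix $k$. The parenthesis in Step 2 contains $O(k+1)$ weighted edge plans, each of cost $O(n/\delta)$. For inner $r$, Lemma 5 and (2) bound the cost of $2^{-r}P_{k,r}$ by
$$O(n/\delta)\cdot\big(\kappa^{-4/3}\log\kappa+2^{-r/8}\big).$$
Each value of $\kappa$ occurs at most twice, so these costs sum to $O(n/\delta)$. The total is
$$\sum_kO\Big(\frac{(k+1)n}{\delta^2\mu}\Big)=O\Big(\frac n{\varepsilon^2}\Big)\sum_k(k+1)2^{-k/2}=O\Big(\frac n{\varepsilon^2}\Big).\qquad\blacksquare$$

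**Lemma 8.** *A monotone $p$ is accepted with probability at least $0.9$.*

**Proof:** By Claim 7, running all copies to completion takes at most $C_3n/\varepsilon^2$ queries in expectation. Apply Markov's inequality. ∎

**Lemma 9.** *A distribution $p$ that is $\varepsilon$-far from monotone is rejected with probability at least $0.9$.*

**Proof:** Take $k$ and the sets $E_r$ from Lemma 6. Apply (1) to $P_{k,r}$ and $E_r$ to obtain $\Gamma_r$. By (2), the out-degree condition and the hypothesis of item 3 both hold. So the parenthesis in Step 2 has yield at least
$$\frac{\delta\mu}{256}-C_1c_0\delta\sum_r4^{-r}p(E_r)\ \ge\ \frac{\delta\mu}{512}.$$
Thus $P$ has yield at least $4$. The number of stalling copies is Poisson with mean equal to the yield. With probability at least $1-e^{-4}$ some copy stalls, which forces rejection. ∎

This proves Theorem 1, given Lemmas 4–6. If edge plans are used at every scale, the same analysis gives an $O(n\log(2n)/\varepsilon^2)$-query tester that needs only samples and one-dimensional subcubes.

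### 2.1 Flows of least energy

Inner products and norms are taken with respect to counting measure. A *flow* is a nonnegative function $g$ on edges. Let $g_i(x)$ be its value on the edge joining $x$ and $x^{(i)}$, and put $\operatorname{div}g(x)=-\sum_ix_ig_i(x)$. Then
$$\langle\operatorname{div}g,f\rangle=\sum_eg(e)\,d_ef .$$
Call $h$ *routable* if it is the divergence of a flow. By Farkas' lemma, this holds exactly when $\langle h,q\rangle\le0$ for every monotone $q$.

For a flow $g$, let $N(x)=(\sum_ig_i(x)^2)^{1/2}$. Let $N^*(e)$ be the larger value of $N$ at the two ends of $e$.

**Lemma 10.** *Let $h$ be routable, and let $g$ minimize $\sum_eg(e)^2$ among flows with divergence $h$. Then:*

- *(a) $\|N\|_2\le\|h\|_2$.*
- *(b) $\sum_eg(e)\,|d_eN|\le5\|h\|_2^2$.*
- *(c) $\|\operatorname{div}\eta(g)\|_2\le\|h\|_2$ for every $1$-Lipschitz $\eta:[0,\infty)\to[0,\infty)$ with $\eta(0)=0$.*

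**Proof:** The constraints are linear, so the Karush–Kuhn–Tucker conditions give a function $u$ with $g(e)=(d_eu)^+$ for all $e$. For $i\ne j$, define
$$H_{ij}(x)=x_ix_j\big(g_i(x)-g_i(x^{(j)})\big)\big(g_j(x)-g_j(x^{(i)})\big),\qquad H(x)=\sum_{i\ne j}H_{ij}(x).$$
The quantity $H_{ij}$ is constant on each two-dimensional face in directions $i,j$. It equals the sum of $y_iy_jg_i(y)g_j(y)$ over the four vertices $y$ of that face. Expanding $(\operatorname{div}g)^2$ therefore gives
$$\|h\|_2^2=\sum_xN(x)^2+\frac14\sum_xH(x).\tag{3}$$

Let $z=u(x)-u(x^{(i)})-u(x^{(j)})+u((x^{(i)})^{(j)})$. If $g$ is replaced by $du$, the two differences in $H_{ij}(x)$ become $-x_iz$ and $-x_jz$. Since $t\mapsto t^+$ is nondecreasing, it follows that $H_{ij}(x)\ge0$. This proves (a).

Identity (3) is valid for every flow and its divergence. Passing from $g$ to $\eta(g)$ increases neither $N$ nor any $|H_{ij}|$. This proves (c).

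For (b), put $\alpha_{ij}=|g_i(x)-g_i(x^{(j)})|$, so that $\alpha_{ij}\le|z|$. We also have $|g_j(x)-g_j(x^{(i)})|\ge\min(|z|,g_j(x))$. Hence $H_{ij}\ge\alpha_{ij}\min(\alpha_{ij},g_j)$ at $x$, and so
$$\alpha_{ij}\,g_j\le g_j\sqrt{H_{ij}}+H_{ij}.$$
Suppose $N(x)>0$. By Cauchy–Schwarz and $g_j(x^{(j)})=g_j(x)$,
$$N(x)-N(x^{(j)})\le\frac1{N(x)}\sum_{i\neq j}g_i(x)\,\alpha_{ij}.$$
Multiply by $g_j(x)$, sum over $j$, and use Cauchy–Schwarz again:
$$\sum_jg_j(x)\big(N(x)-N(x^{(j)})\big)^+\le\frac1N\sum_{i\ne j}\big(g_ig_j\sqrt{H_{ij}}+g_iH_{ij}\big)\le N\sqrt H+H\le N^2+\frac54H .$$
If $N(x)=0$, the left side vanishes. Summing over $x$ and applying (3) gives (b). ∎

### 2.2 The proof of Theorem 3

Let $f^*$ minimize $\sum_x|f(x)-f^*(x)|^{3/2}$ over monotone functions. Put $\phi=f-f^*$ and $h=\mathrm{sgn}(\phi)\sqrt{|\phi|}$. Then
$$\|h\|_2^2=\|\phi\|_1\ge2^n\mathrm{dist}_1(f).$$
First-order optimality over the cone of monotone functions gives $\langle h,f^*\rangle=0$, and $\langle h,q\rangle\le0$ for all monotone $q$. So $h$ is routable. Let $g$ be its flow of least energy.

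The sum $\sum_eg(e)\,d_ef^*$ is zero and has no positive term. Therefore $d_e\phi=d_ef$ whenever $g(e)>0$.

Let $\Xi(t,c)=\mathrm{sgn}(t)(\sqrt{|t|}-c)^+$. This function is $1$-Lipschitz in $c$. For $c>0$, it is nondecreasing and $\frac1{2c}$-Lipschitz in $t$. Set $\psi(x)=\Xi(\phi(x),N(x)/12)$, so that $|h-\psi|\le N/12$.

On an edge with $g(e)>0$, raise the smaller of the two values of $N$ to $N^*(e)$. The two Lipschitz bounds then give
$$d_e\psi\le\frac{|d_eN|}{12}+\frac{6\,(d_ef)^+}{N^*(e)}.$$
By parts (a) and (b) of Lemma 10,
$$\|h\|_2^2=\langle h,h-\psi\rangle+\sum_eg(e)\,d_e\psi\ \le\ \frac{1+5}{12}\|h\|_2^2+6\sum_{e:\,g(e)>0}\frac{g(e)}{N^*(e)}(d_ef)^+ .$$
So the last sum is at least $\|h\|_2^2/12$.

The weights $g(e)/N^*(e)$ have $\ell_2$ norm at most $1$ over the edges at any vertex. Group the edges by their assigned endpoint and apply Cauchy–Schwarz at each vertex. Dividing by $2^n$ proves the theorem. ∎

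### 2.3 The proof of Lemma 6

**Choosing $k$.** Every monotone function $q$ has $\|p-q\|_1\ge\varepsilon$. To see this, we may take $q\ge0$ and $q\neq0$. Then $2\varepsilon\le\big\|p-q/\|q\|_1\big\|_1\le2\|p-q\|_1$.

By LP duality, there is a routable $h$ with $\|h\|_\infty\le1$ and $\langle h,p\rangle\ge\varepsilon$. Decompose a flow for $h$ into source-to-sink paths. This gives weights $w(x,y)\ge0$ on pairs $x\prec y$, with total weight at most $1$ at each vertex, such that
$$\sum w(x,y)\,\big(p(x)-p(y)\big)\ge\varepsilon.$$

Let $W(t)\le1$ be the sum of $w(x,y)p(x)$ over pairs with $\ell(x)-\ell(y)\ge t$. Since $p(x)-p(y)\le p(x)\,\mathrm{cl}(\ell(x)-\ell(y))$,
$$\varepsilon\le\int_0^1W(t)\,dt\le\frac\varepsilon2+\sum_{k\text{ admissible}}\varepsilon2^{k-1}\,W(\varepsilon2^{k-1}).$$
Because $\frac14\sum_k2^{-k/2}<1$, some admissible $k$ has $W(2\delta)\ge\frac142^{-3k/2}=2\mu$. Fix this $k$.

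Keep only the pairs counted by $W(2\delta)$. Give such a pair the *class* $s=\lfloor\ell(x)/\delta\rfloor-1$, and put $\omega_s=e^{s\delta}$. Then
$$\ell(x)\ge(s+1)\delta,\qquad \ell(y)\le s\delta,\qquad \omega_s\ge p(x)/2.$$
Let $w_s$ be the total weight of class $s$. After scaling the weights down, we have $\sum_s\omega_sw_s=\mu$.

Let $h_s$ be the sum of $w(x,y)(\mathbf 1_x-\mathbf 1_y)$ over class $s$, and let $\varphi_s(t)=\mathrm{cl}(t/\delta-s)$. Then $h_s$ is routable, and
$$\|h_s\|_2^2\le2w_s,\qquad\langle h_s,\varphi_s\circ\ell\rangle=w_s .$$

**Truncating and splitting the flows.** Let $g_s$ be the flow of least energy for $h_s$, with norms $N_s$ and $N_s^*$. Let $\zeta(t)=\mathrm{cl}(2-t/32)$. For $\eta$ as in Lemma 10(c), part (b) of that lemma gives
$$\big\|\operatorname{div}\big(\eta(g_s)\zeta(N_s^*)\big)-\zeta(N_s)\operatorname{div}\eta(g_s)\big\|_1\le\frac1{32}\sum_eg_s(e)|d_eN_s|\le\frac{10}{32}w_s .\tag{4}$$
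Since $1-\zeta(t)\le t/32$, part (a) gives $\|(1-\zeta(N_s))h_s\|_1\le2w_s/32$. So the flow $F_s=g_s\zeta(N_s^*)$ has $\|\operatorname{div}F_s-h_s\|_1\le w_s/2$, and
$$\sum_eF_s(e)\,d_e(\varphi_s\circ\ell)\ge w_s/2.\tag{5}$$
On the support of $F_s$ we have $g_s\le N_s^*<64$.

Put $\gamma_r=64\cdot2^{-r}$. Let $\eta_r(t)=\min(t,\gamma_r)-\min(t,\gamma_{r+1})$ for $r<R$, and $\eta_R(t)=\min(t,\gamma_R)$. Each $\eta_r$ is $1$-Lipschitz. The flows $F_{s,r}=\eta_r(g_s)\zeta(N_s^*)$ sum to $F_s$ and satisfy $F_{s,r}\le\gamma_r$.

Let $U_s=\{x:s\delta<\ell(x)\le(s+3)\delta\}$. Every vertex lies in three of these sets, so $\sum_s\omega_s|U_s|\le3$. For $r<R$, let $E_r$ consist of the edges $e$ such that, for some $s$, $F_{s,r}(e)>0$ and the tail of $e$ lies in $U_s$. Let $E_R$ be the set of all edges.

**Items 1 and 2.** For $r<R$, the condition $F_{s,r}(e)>0$ forces $g_s(e)>\gamma_{r+1}$ and $N_s^*(e)<64$. At most $4^{r+1}$ edges at a vertex meet it for a given $s$. Together with $n\le4^R$, this proves item 1.

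For item 2, note that $p\le3\omega_s$ on $U_s$, and that $\sum_eg_s(e)^2=\frac12\|N_s\|_2^2\le w_s$. Hence
$$\sum_{r<R}4^{-r}p(E_r)\le3\sum_s\omega_s\sum_e\ \sum_{r:\,32\cdot2^{-r}<g_s(e)}4^{-r}\ \le\ \frac{4}{1024}\sum_s\omega_sw_s\ \le\ \mu .$$
The remaining term is $4^{-R}p(E_R)\le4^{-R}n\le\mu$.

**Item 3.** We have $\Delta_r\le\delta$. So the function $\varphi_s\circ\ell-\varphi_s\circ\Gamma_r$ is supported on $U_s$ and bounded by $\Delta_r/\delta$. By (4) and Lemma 10(c), its inner product with $\operatorname{div}F_{s,r}$ is at most
$$\frac{\Delta_r}\delta\Big(\sqrt{2w_s|U_s|}+w_s\Big).$$
Multiply by $\omega_s$ and sum over $s$ and $r$. By Cauchy–Schwarz, the result is at most $(\sqrt{6\mu}+\mu)\sum_r\Delta_r/\delta\le\mu/4$. With (5), this gives
$$\sum_{r,e}\ \sum_s\omega_sF_{s,r}(e)\,d_e(\varphi_s\circ\Gamma_r)\ge\mu/4.\tag{6}$$

Fix $r$ and $e=(x,y)$. Almost everywhere, $\sum_s\omega_s\varphi_s'(t)\le e^t/\delta$. So the inner sum in (6) is at most
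$$\frac{\gamma_r}{\delta}\big(e^{\Gamma_r(x)}-e^{\Gamma_r(y)}\big)^+\le\frac{64}\delta\,2^{-r}p(e)\,\mathrm{cl}(d_e\Gamma_r).$$

Now suppose that $e\notin E_r$ and that the term for some $s$ is positive. Then $\ell(x)>s\delta$ and $x\notin U_s$, so $\ell(x)>(s+3)\delta$. Also $\ell(y)\le\Gamma_r(y)+\delta<(s+2)\delta$. Thus $d_e\ell>\delta$, and $\mathrm{cl}(d_e\Gamma_r)\le2\,\mathrm{cl}(d_e\ell)$.

Such pairs $(r,e)$ therefore contribute at most $\frac{64}\delta\cdot4B(\delta)$ to (6). Multiplying (6) by $\delta/64$ proves item 3. ∎

### 2.4 The proof of Lemma 4

Let $Q(x,J)$ be the subcube through $x$ whose set of free coordinates is $J$. For a free coordinate $j$ of a subcube $Q$, put
$$v_j(Q)=\ln\frac{p(\{z\in Q:z_j=-1\})}{p(\{z\in Q:z_j=1\})}.$$
Let $v(Q)$ be the maximum of $0$ and all the $v_j(Q)$. If $p$ is monotone, then $v(Q)=0$.

**Claim 11.** *For $\beta\in(0,1]$ there is a trial $\mathrm{Probe}(Q,\beta)$ that stalls with probability at least $1/2$ if $v(Q)\ge\beta$. On a monotone input it makes $O(\log(2+\dim Q)/\beta^2)$ queries in expectation.*

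**Proof:** Let $b=\tanh(\beta/2)=\Theta(\beta)$. Draw samples $z^1,z^2,\dots$ from $Q$. For each free $j$, track $M_j(t)=\prod_{m\le t}(1-bz^m_j)^{-1}$. Halt once every $M_j$ has reached $2$ at least once.

If $v_j(Q)\ge\beta$, then $\mathbf E z_j\le-b$, and so $\mathbf E(1-bz_j)^{-1}=(1+b\,\mathbf Ez_j)/(1-b^2)\le1$. Thus $M_j$ is a nonnegative supermartingale, and it reaches $2$ with probability at most $1/2$.

If $p$ is monotone, the increments of $\ln M_j$ have mean at least $b^2/2$ and lie in an interval of length $\beta$. Hoeffding's inequality gives $\Pr[M_j(t)<2]\le e^{-\Omega(t\beta^2)}$ for $t\ge4/b^2$. A union bound over $j$ gives the bound on the expected number of queries. ∎

The plan $\mathrm{Edge}(\tau)$ has one trial for each $\beta\in\{\tau,2\tau,4\tau,\dots\}$ with $\beta\le1$, at rate $4n\beta$. The trial draws $x\sim p$ and a uniform $i\in[n]$. If $x_i=-1$, it runs $\mathrm{Probe}(Q(x,\{i\}),\beta)$.

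The cost is $\sum_\beta O(n/\beta)=O(n/\tau)$. The yield is at least $\sum_\beta2\beta\sum_{e:\,d_e\ell\ge\beta}p(e)\ge B(\tau)$. ∎

### 2.5 The proof of Lemma 5

Put $\rho=2a^2$ and $T_t=\sigma\rho^{a+1-t}$ for $0\le t\le a+1$. Then $T_0=K\sigma\le1$, and
$$\sigma+aT_{t+1}\le T_t/a\qquad(0\le t\le a).\tag{7}$$

Let $x^-=\{j:x_j=-1\}$. For $J\subseteq x^-$, let $c_x(J)=\ln\big(2^{-|J|}p(Q(x,J))\big)$, the logarithm of the average of $p$ on $Q(x,J)$. Write $J+j$ for $J\cup\{j\}$. For $j\in x^-\setminus J$,
$$v_j(Q(x,J+j))=c_x(J)-c_{x^{(j)}}(J),\quad\text{and}\quad c_x(J+j)\text{ lies between }c_x(J)\text{ and }c_{x^{(j)}}(J).\tag{8}$$

**Selecting a subcube.** A *block system* $\mathcal A=(A_1,\dots,A_a)$ is a sequence of disjoint subsets of $[n]$, each of size at most $a$. Together with $x$, it defines a tree of depth $a$. The root is $\emptyset$, at level $0$. The children of a node $J$ at level $t-1$ are the sets $J\cup I$ with $I\subseteq A_t\cap x^-$.

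The *ideal walk* starts at the root. At step $t$ it moves to the child $L$ with probability proportional to $e^{-c_x(L)/T_t}$. We write $\pi$ for its law.

**Claim 12.** *There is a procedure $\mathrm{Select}(x,\mathcal A)$ that makes $O(K/\sigma^2)$ queries and outputs a root-to-leaf path. Each path is output with at least $1/(4e^3)$ times its probability under $\pi$.*

**Proof:** Suppose the walk is at $J$ before step $t$. The ideal weights are $\xi_L^{1/T_t}$, where
$$\xi_L=e^{c_x(J)-c_x(L)}=2^{|L\setminus J|}\,\frac{p(Q(x,J))}{p(Q(x,L))}.$$
Take $O(a4^a/\sigma^2)$ samples from each $Q(x,L)$. With probability at least $1-1/a$, they estimate every $\xi_L$ to within $\sigma$. Let $\hat\xi_L$ be the larger of the estimate and $1/2$, and choose $L$ with probability proportional to $\hat\xi_L^{1/T_t}$. The whole walk uses $O(a^28^a/\sigma^2)=O(K/\sigma^2)$ queries.

Suppose the estimates are accurate. If $\xi_L\ge1/2$, then $|\ln(\hat\xi_L/\xi_L)|\le3\sigma\le T_t/a$.

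If $\xi_L<1/2$, then $\xi_L\le\hat\xi_L\le3/4$. Since $T_t\le1/\rho$, these children have total estimated weight at most $2^a(3/4)^{2a^2}\le1/a$. The ideal weights sum to at least $1$, because $L=J$ is a child.

So each child is chosen with at least $(1-1/a)e^{-3/a}$ times its ideal probability. Multiply over the $a$ steps. ∎

**The function $\Gamma$.** On the leaves, put $\Gamma^a_x(J)=c_x(J)$. For a node $J$ at level $t-1$, put
$$\Gamma_x^{t-1}(J)=\max\Big\{c_x(J)-aT_t,\ \ -T_t\ln\sum_{L\text{ child of }J}e^{-\Gamma_x^t(L)/T_t}\Big\}.$$
Induction, using the child $L=J$, gives
$$c_x(J)-aT_{t+1}\le\Gamma^t_x(J)\le c_x(J).\tag{9}$$
Define $\Gamma_{\mathcal A}(x)=\Gamma^0_x(\emptyset)$. Then $\ell-aT_1\le\Gamma_{\mathcal A}\le\ell$, and $aT_1\le K\sigma$.

**Detecting the violations of $\Gamma$.** Let $V(x,\mathcal A)$ be the random variable $\min(\sigma,v(Q(x,J)))$, where $J$ is the leaf reached by $\mathrm{Select}(x,\mathcal A)$.

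For $i\in x^-$ outside all blocks, define a trial $\mathrm{Audit}(x,i,\mathcal A)$. It first runs $\mathrm{Select}(x,\mathcal A)$. Then, for every child $L$ of every node on the selected path, it runs $\mathrm{Probe}(Q(x,L),\sigma)$ and $\mathrm{Probe}(Q(x,L+i),\sigma)$.

**Claim 13.** *Let $e=(x,y)$ be an edge in direction $i$ with $d_e\ell<\sigma$. Suppose that $i$ lies in no block of $\mathcal A$, and that adding $i$ to one block gives a block system $\mathcal A'$. Then*
$$(d_e\Gamma_{\mathcal A})^+\le O(T_0)\cdot\Pr[\mathrm{Audit}(x,i,\mathcal A)\text{ stalls}]+O(1)\cdot\mathbf E\,V(x,\mathcal A').$$

**Proof:** The points $x$ and $y$ have the same tree under $\mathcal A$. Below, $\pi$ is the ideal walk for $(x,\mathcal A)$. Put
$$\theta(J)=c_x(J)-c_y(J),\qquad D^t(J)=\big(\Gamma^t_x(J)-\Gamma^t_y(J)\big)^+.$$
By (9),
$$D^t(J)\le(\theta(J)+aT_{t+1})^+.\tag{10}$$
Call an internal node *bad* if some child $L$ has $v(Q(x,L))\ge\sigma$ or $v(Q(x,L+i))\ge\sigma$. Otherwise call it *good*.

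*One step.* Let $J$ be a good node at level $t-1$. By (8), every child $L$ has $\theta(L)<\sigma$. So $D^t(L)\le T_t/a$, by (7) and (10).

Adding the elements of $L\setminus J$ one at a time, (8) also gives $c_x(L)\ge c_x(J)-a\sigma$. Hence the second term in the definition of $\Gamma_x^{t-1}(J)$ is at least
$$c_x(J)-a\sigma-aT_{t+1}-aT_t\ln2\ \ge\ c_x(J)-aT_t ,$$
where we used $2/\rho+\ln2\le1$. So $\Gamma_x^{t-1}(J)$ equals its second term, while $\Gamma_y^{t-1}(J)$ is at least its own second term.

Let $\pi^*$ be the distribution on children proportional to $e^{-\Gamma^t_x(L)/T_t}$. By (7) and (9), $\pi^*(L)\le e^{1/a}\pi(L\mid J)$. Using $e^z\le1+(1+1/a)z$ on $[0,1/a]$, we get
$$D^{t-1}(J)\le T_t\ln\sum_L\pi^*(L)\,e^{D^t(L)/T_t}\le e^{2/a}\sum_L\pi(L\mid J)\,D^t(L).$$

*Iterating.* Apply this inequality from the root down, stopping at bad nodes and at nodes with $D^t=0$. Every node reached has $\theta<\sigma$, and hence $D^t\le T_0$.

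Let $\mathcal G$ be the set of paths $(J_0,\dots,J_a)$ whose internal nodes are all good and which have $D^t(J_t)>0$ for all $t$. Then
$$D^0(\emptyset)\le e^2\Big(T_0\Pr_\pi[\text{the path meets a bad node}]+\sum_{\mathbf J\in\mathcal G}\pi(\mathbf J)\,\theta(J_a)\Big).\tag{11}$$
By Claims 11 and 12, the probability in (11) is at most $8e^3$ times the probability that Audit stalls.

*Inserting $i$.* Suppose $i$ was added to block $b$. Map $\mathbf J\in\mathcal G$ to the path $\mathbf J'$ for $(x,\mathcal A')$ with $J_t'=J_t$ for $t<b$ and $J'_t=J_t+i$ for $t\ge b$. This map is injective. Let $\pi'$ be the ideal walk for $(x,\mathcal A')$. Its first $b-1$ steps agree with those of $\pi$.

Let $t\ge b$. Since $D^t(J_t)>0$, (10) and (8) give $c_x(J_t+i)\le c_x(J_t)+aT_{t+1}$. Since $J_{t-1}$ is good, each of its children $L$ has $c_x(L+i)\ge c_x(L)-\sigma$.

So in passing from $\pi$ to $\pi'$, the weight of the chosen child falls by a factor of at most $e^{aT_{t+1}/T_t}$. The total weight of the children rises by a factor of at most $e^{\sigma/T_t}$, or twice that when $t=b$. By (7), $\pi'(\mathbf J')\ge\pi(\mathbf J)/(2e)$.

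If $\mathrm{Select}(x,\mathcal A')$ outputs $\mathbf J'$, then $V(x,\mathcal A')\ge\theta(J_a)$, by (8) and $\theta(J_a)<\sigma$. By Claim 12, the sum in (11) is therefore at most $8e^4\,\mathbf EV(x,\mathcal A')$. ∎

**The plan.** Draw $x\sim p$. Independently, draw a uniformly random block system $\mathcal A'$ whose blocks have size exactly $a$. Let $i$ be a uniform element of their union, and let $\mathcal A$ be $\mathcal A'$ with $i$ removed. For a large absolute constant $C$, the plan $\mathrm{Group}(a,\tau,\sigma)$ has three parts.

1. The plan $K\cdot\mathrm{Edge}(\sigma)$.
2. At rate $CnT_0$: draw $(x,i,\mathcal A)$, and run $\mathrm{Audit}(x,i,\mathcal A)$ if $x_i=-1$.
3. For each $\beta\in\{\tau,2\tau,4\tau,\dots\}$ with $\beta\le\sigma$, at rate $C(n/a^2)\beta^{3/2}\tau^{-1/2}$: draw $(x,\mathcal A')$, run $\mathrm{Select}(x,\mathcal A')$ to reach a leaf $J$, and run $\mathrm{Probe}(Q(x,J),\beta)$.

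On a monotone input, Audit makes $O(K/\sigma^2)$ queries in expectation. So the three parts have costs
$$O\Big(\frac{nK}\sigma\Big),\qquad O\Big(\frac{nK^2}\sigma\Big),\qquad O\Big(\frac n{a^2}\Big(\frac{\log a}\tau+\frac K{\sqrt{\sigma\tau}}\Big)\Big).$$
Since $\tau\le\sigma$, the total is within the claimed bound.

It remains to prove (1). It suffices to prove it in expectation for $\Gamma=\Gamma_{\mathcal A}$. We split $E'$ into three kinds of edges.

*Edges with $d_e\ell\ge\sigma$.* Here $\mathrm{cl}(d_e\Gamma)\le\mathrm{cl}(d_e\ell)+aT_1\le K\,\mathrm{cl}(d_e\ell)$. Their contribution is at most the yield of part 1.

*Other edges whose direction lies in a block of $\mathcal A$.* Here $d_e\Gamma\le\sigma+aT_1\le T_0$. A given direction lies in a block with probability at most $a^2/n$. So their expected contribution is at most $(a^2/n)T_0\,p(E')\le\tau p(E')$.

*The remaining edges.* Given $\mathcal A$, the coordinate $i$ is uniform among those outside $\mathcal A$. Let $Z$ be the number of edges of $E'$ with tail $x$ and direction in a block of $\mathcal A'$, and let $V=V(x,\mathcal A')$. By Claim 13, the expected contribution of these edges is at most
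$$O(nT_0)\cdot\Pr[\text{the trial of part 2 stalls}]+O(n/a^2)\cdot\mathbf E[ZV].\tag{12}$$
For large $C$, the first term is at most the yield of part 2.

For the second term, distinguish the cases $V\le\tau Z^2$ and $V>\tau Z^2$. This gives
$$ZV\le\tau Z^3+\tau^{-1/2}V^{3/2}\,\mathbf 1[V\ge\tau]\le\tau Z^3+\tau^{-1/2}\sum_\beta(2\beta)^{3/2}\,\mathbf 1[V\ge\beta].$$
By Claim 11, for large $C$ the sum over $\beta$ contributes at most the yield of part 3 to (12).

Given $x$, the variable $Z$ is hypergeometric, with mean $m\le1$ by the out-degree assumption. Its $j$th factorial moment is at most $m^j$, so $\mathbf E[Z^3\mid x]\le5m$. Hence $\mathbf EZ^3\le5(a^2/n)\,p(E')$, and the term $\tau Z^3$ contributes $O(\tau)\,p(E')$ to (12).

Adding the three bounds proves (1). This completes the proofs of Lemma 5 and Theorem 1. ∎

## 3 Lower Bound for Testing Monotonicity

This section proves Theorem 2.

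### 3.1 Preliminaries

In set disjointness, Alice holds $S\subseteq[m]$, Bob holds $T\subseteq[m]$, and they must decide whether $S\cap T=\emptyset$. We use the following theorem of Bar-Yossef, Jayram, Kumar, and Sivakumar.

**Theorem 14 ([BJKS04]).** *There is a constant $c>0$, and for each $m\ge1$ a distribution on pairs $(S,T)$, with the following property. If a private-coin protocol solves set disjointness with error at most $1/10$ on every input, then its transcript $\Pi$ satisfies $I(S,T;\Pi)\ge cm$.*

### 3.2 The distributions $p_{S,T}$

Let $m=n-2$ and $b=40\varepsilon\le1/4$. Define
$$\chi_A(x)=x_{n-1}\prod_{j\in S}x_j,\qquad\chi_B(x)=x_n\prod_{j\in T}x_j,\qquad\nu(x)=\prod_{j=1}^n\frac{1+bx_j}2,$$
and
$$p_{S,T}(x)=\frac1\Lambda\,\nu(x)\,\big(1+b\chi_A(x)\big)\big(1+b\chi_B(x)\big).$$
Here $\Lambda\le(1+b)^2$ is the normalizing constant. Put $\lambda=(1+b)/(1-b)$.

**Lemma 15.** *If $S\cap T=\emptyset$, then $p_{S,T}$ is monotone.*

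**Proof:** Raising a coordinate multiplies $\nu$ by $\lambda$. It changes at most one of the other two factors, and divides that factor by at most $\lambda$. ∎

**Lemma 16.** *If $S\cap T\ne\emptyset$, then $p=p_{S,T}$ is $\varepsilon$-far from unate.*

**Proof:** Fix $i\in S\cap T$. Let $X_\pm$ be the set of $x$ with $x_i=-1$ and $\chi_A(x)=\chi_B(x)=\pm1$. Given the other coordinates, membership in either set prescribes $x_i$, $x_{n-1}$ and $x_n$. Hence $\nu(X_\pm)\ge(3/8)^3>1/20$.

For $x\in X_+$, we have $p(x)\ge\nu(x)$ and $p(x^{(i)})=p(x)/\lambda$. So $p(x)-p(x^{(i)})\ge b\,\nu(x)$.

For $x\in X_-$, we have $p(x^{(i)})\ge\nu(x)$ and $p(x)=p(x^{(i)})/\lambda^3$. So $p(x^{(i)})-p(x)\ge b\,\nu(x)$.

A unate $q$ is either nondecreasing or nonincreasing in coordinate $i$. Sum over the disjoint edges in direction $i$ whose tails lie in $X_+$ in the first case, or in $X_-$ in the second. This gives $\|p-q\|_1\ge b/20=2\varepsilon$. ∎

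### 3.3 Indistinguishability of the two cases

Take a tester as in Theorem 2. Repeat it a constant number of times so that its error is at most $0.01$, and let $q$ be the resulting number of queries.

Alice runs the tester with her private coins. To answer a query $Q$, the players repeat the following round until it succeeds.

1. Alice draws $z$ from $\nu$ conditioned on $Q$, and announces it.
2. Alice sends a bit that equals $1$ with probability $(1+b\chi_A(z))/2$. Bob independently sends a bit that equals $1$ with probability $(1+b\chi_B(z))/2$.
3. If both bits are $1$, the round succeeds and $z$ is the answer.

This is rejection sampling, so the answer has exactly the law of $p_{S,T}$ conditioned on $Q$. Each round succeeds with probability at least $(3/8)^2>1/8$.

Abort the protocol after $800q$ rounds in total. By Markov's inequality, this happens with probability at most $0.01$. Otherwise Alice announces the tester's verdict. By Lemmas 15 and 16, the protocol solves set disjointness with error at most $0.02$.

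Let $\Pi_0$ be the transcript of the same protocol when all the bits in Step 2 are fair. Its law does not depend on $(S,T)$. Given the tester's coins and the history, the two processes differ only in the laws of those bits. Each bit contributes at most $b^2$ to the Kullback–Leibler divergence, measured in nats. The chain rule and data processing give
$$I(S,T;\Pi)\le\max_{S,T}\ \mathrm{KL}(\Pi_{S,T}\,\|\,\Pi_0)\le1600\,q\,b^2 .$$
By Theorem 14, $q=\Omega(m/b^2)=\Omega(n/\varepsilon^2)$. ∎
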